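\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\FB}{\mathfrak F_B}
\newcommand{\eps}{\varepsilon}

\title{Changepoint Detection Thresholds for General Preferential Attachment Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

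\begin{document}
\maketitle

\begin{abstract}
A network grows by preferential attachment, and its attachment function may have switched from $f$ to $g$ for the last $\Delta$ of its $n$ vertices. Only the final unlabeled graph is observed. For a change between two affine functions, Du, Gong and Xu~\cite{DGX} proved that the detection threshold is $\Delta\asymp\sqrt n$, and asked what happens for polynomial or arbitrary functions. We prove three results, for any number of edges per vertex. First, the threshold is exactly $\sqrt n$ for every sublinear $f$ with bounded increments and positive infimum, and every polynomially bounded $g$ not proportional to $f$. Second, if $f$ is affine with degree exponent $\rho$ and $g$ grows like $k^\beta$, the square-root law holds for $\beta<\rho/2$ and fails for $\beta>\rho/2$, where we find the exact threshold exponent. Together these results settle every change $k^\alpha\to k^\beta$ with $0\le\alpha\le1$. Third, among functions of at most linear growth, the rate $\sqrt n$ is attained by a test that knows neither $f$ nor $g$. Thus a single snapshot suffices to test whether the growth rule has changed, with no parametric model for the rule.
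\end{abstract}

\section{Introduction}\label{sec:intro}

We study how recently the growth rule of a network can have changed if the change is to be visible in one snapshot. In the preferential attachment model, vertices arrive one at a time and each sends $m$ edges to earlier vertices. An edge goes to a vertex of current degree $k$ with probability proportional to $f(k)$. The choice $f(k)=k$ gives the Barab\'asi--Albert model~\cite{BA}, affine functions give power-law degrees with any exponent above $2$, and sublinear functions give lighter tails~\cite{KRL,RTV}. Under the null hypothesis all $n$ vertices use $f$. Under the alternative the last $\Delta=o(n)$ of them use another function $g$. The statistician sees the final graph and no arrival times.

The threshold is known when $f(k)=k+\delta$ and $g(k)=k+\delta'$. Bet, Bogerd, Castro and van der Hofstad~\cite{Bet} detected the change for $\Delta\gg\sqrt n$ by counting vertices of minimum degree, and conjectured that nothing works below that scale. Kaddouri, Naulet and Gassiat~\cite{KNG} obtained a lower bound of order $n^{1/3}$, and Du, Gong and Xu~\cite{DGX} proved the conjecture. The first open problem in~\cite{DGX} is to go beyond affine functions, to polynomial ones or to an arbitrary pair $(f,g)$.

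Both halves of the affine theory rest on the fact that the normalizing constant $\sum_vf(\deg v)$ is deterministic. This makes all arrival orders compatible with a graph equally likely, which drives the lower bound. It also gives $\sqrt n$-concentration of the degree counts, which drives the test. Neither argument is available for a general $f$. We develop replacements and use them to answer three questions.

\emph{Is the square-root law universal?} For sublinear networks it is. Under a mild regularity condition on $f$, the threshold is $\sqrt n$ for every polynomially bounded $g$ that defines a different rule (Theorem~\ref{thm:sqrt}). No monotonicity is needed, and $g$ may be superlinear.

\emph{Can it fail?} For scale-free networks it can. If the degree exponent is $\rho$ and $g(k)\asymp k^\beta$, there is a phase transition at $\beta=\rho/2$ (Theorem~\ref{thm:hub}). Beyond it the threshold is $n^{\gamma+o(1)}$ for an explicit $\gamma<1/2$, which depends on $m$ as well as on $\rho$ and $\beta$. For instance, a switch from $k$ to $k^2$ becomes visible after $n^{1/4+o(1)}$ vertices in the Barab\'asi--Albert tree, and after $n^{o(1)}$ vertices when $m\ge2$.

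\emph{Must the rule be known?} It need not be. One test, which uses neither $f$ nor $g$, detects every change between rules of at most linear growth once $\Delta\gg\sqrt n$ (Theorem~\ref{thm:blind}). This may be unexpected. If $p$ is the limiting degree law of a sublinear attachment tree, then $f(k)\propto p_{>k}/p_k$~\cite{GVCH}, so fitting an unknown $f$ uses up the whole degree distribution. Our test relies instead on linear relations among the counts of small pendant trees.

\subsection{Further related work}

Changepoints in attachment trees were introduced by Bhamidi, Jin and Nobel~\cite{BJN} for affine functions. Banerjee, Bhamidi and Carmichael~\cite{BBC} allow general functions. They treat changes at time $cn$ or $n^c$, and in the first case give a consistent nonparametric estimator based on the evolution of the degree distribution. The procedures of~\cite{CWZ,MS} also use the evolution of the graph, and~\cite{LHL} studies the detection of a single anomalous vertex. For one snapshot, Bet et al.~\cite{Bet} allow the null parameter $\delta$ to be unknown within the affine family. Estimation of a time-constant attachment function is studied in~\cite{GVCH,GV}. We know of no earlier threshold for a late change outside the affine family.

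Our lower bounds follow the outline of~\cite{DGX}. From that paper we take the interpolation over the changepoint, the idea of revealing the early history, the reordering of connected components of late vertices, the use of the Efron--Stein inequality, and the encoding of affine attachment by copying edges. Permuting late vertices goes back to~\cite{KNG}. We also use the tree-graph method of~\cite{AN}, and our test is guided by the continuous-time description of fringe trees~\cite{AK,Ald,RTV}.

\subsection{Notation and organization}

We write $[n]=\{1,\dots,n\}$, $x_+=\max(x,0)$, and $a_n\ll b_n$ for $a_n=o(b_n)$. Positive constants $c,C$ may change from line to line and do not depend on $n$. ``With high probability'' means with probability tending to one.

Section~\ref{sec:results} states the results and Section~\ref{sec:overview} explains the ideas. Section~\ref{sec:main} deduces the theorems from four propositions. The two lower-bound propositions are proved in Section~\ref{sec:lower}, and the two tests are constructed in Sections~\ref{sec:trees} and~\ref{sec:hubs}. Section~\ref{sec:discussion} lists what remains open.

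\section{Problem setup and main results}\label{sec:results}

Fix $m\ge1$. An \emph{attachment function} is any map $f:\{m,m+1,\dots\}\to(0,\infty)$.

\begin{definition}[Preferential attachment model]
Vertices are named by their arrival times. In $G_2$, vertex $2$ sends $m$ edges to vertex $1$. A vertex $t\ge3$ that uses the function $f$ performs the \emph{steps} $(t,1),\dots,(t,m)$. In step $(t,i)$ it sends an edge to a \emph{head} $X_{t,i}\in[t-1]$, which equals $v$ with probability
\[
\frac{f(d_v)}{Z^f_{t,i}},\qquad Z^f_{t,i}=\sum_{u<t}f(d_u),
\]
where $d_u$ is the current degree of $u$. Multiple edges are allowed. The graph after step $(t,m)$ is $G_t$.
\end{definition}

\begin{definition}[Detection problem]
Let $\tau=n-\Delta$. Under $\mathcal H_0$ every vertex uses $f$. Under $\mathcal H_1$ the vertices $t\le\tau$ use $f$ and the others use $g$. We observe the isomorphism class of the undirected multigraph $G_n$, whose law is $\PP_n$ under $\mathcal H_0$ and $\QQ_{n,\tau}$ under $\mathcal H_1$.
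\end{definition}

The functions $f,g$ are fixed as $n\to\infty$. The smallest possible sum of the two error probabilities is $1-\TV(\PP_n,\QQ_{n,\tau})$. When $f(k)=k+\delta$ with $\delta>-m$, we write
\[
\rho=3+\delta/m,\qquad \chi=1/(\rho-1).
\]
Then $\rho>2$ is the exponent of the degree distribution, and the largest degree has order $n^\chi$~\cite{Hof}.

\begin{theorem}[The square-root law]\label{thm:sqrt}
Suppose $g$ is not a multiple of $f$ and one of the following holds.
\begin{itemize}
\item[\textup{(S)}] $\inf f>0$, $\ \sup_k|f(k+1)-f(k)|<\infty$, $\ f(k)=o(k)$, and $g(k)=O(k^\beta)$ for some $\beta\ge1$.
\item[\textup{(A)}] $f(k)=k+\delta$, and $|g(k+1)-g(k)|=O(k^{\beta-1})$ for some $1\le\beta<\rho/2$.
\end{itemize}
Then $\TV(\PP_n,\QQ_{n,\tau})\to0$ if $\Delta\ll\sqrt n$, and $\TV(\PP_n,\QQ_{n,\tau})\to1$ if $\sqrt n\ll\Delta\ll n$.
\end{theorem}

The detection theorem of~\cite{DGX} is the case $g(k)=k+\delta'$ of (A). The next result shows that the bound $\rho/2$ in (A) cannot be raised.

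\begin{theorem}[Beyond the square-root law]\label{thm:hub}
Let $f(k)=k+\delta$ and $\beta\ge\rho/2$. Suppose $ck^\beta\le g(k)\le Ck^\beta$ and $|g(k+1)-g(k)|\le Ck^{\beta-1}$. Put
\[
\zeta=\min\Big\{1,\ m\,\frac{\rho-2}{\rho-1}\Big\},\qquad b=\frac{(\rho-1-\beta)_+}{\rho-2},\qquad \gamma=\frac{1-\zeta}2+\zeta b .
\]
For every $\eps>0$, $\TV(\PP_n,\QQ_{n,\tau})\to0$ if $\Delta\le n^{\gamma-\eps}$, and $\TV(\PP_n,\QQ_{n,\tau})\to1$ if $n^{\gamma+\eps}\le\Delta\ll n$.
\end{theorem}

Here $\gamma=1/2$ at $\beta=\rho/2$, and $\gamma<1/2$ for larger $\beta$. The two theorems give the following phase diagram for powers.

\begin{corollary}
Let $f(k)=k^\alpha$ and $g(k)=k^\beta$, with $0\le\alpha\le1$ and any real $\beta\ne\alpha$. The detection threshold is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc}
 & $\beta<3/2$ & $3/2\le\beta\le2$ & $\beta\ge2$\\ \hline
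$\alpha<1$, any $m$ & $\sqrt n$ & $\sqrt n$ & $\sqrt n$\\
$\alpha=1$, $m=1$ & $\sqrt n$ & $n^{5/4-\beta/2+o(1)}$ & $n^{1/4+o(1)}$\\
$\alpha=1$, $m\ge2$ & $\sqrt n$ & $n^{2-\beta+o(1)}$ & $n^{o(1)}$
\end{tabular}
\end{center}
\end{corollary}

Finally we let both functions be unknown. Multiplying an attachment function by a constant does not change the model, so for $B\ge1$ we set
\[
\FB=\{f:\ f(m)=1,\ \ 1/B\le f(k)\le Bk\text{ for all }k\}.
\]

\begin{theorem}[Detection with unknown rules]\label{thm:blind}
Let $B\ge1$ and $\omega_n\to\infty$. There are tests, depending only on $m$, $B$ and $\omega_n$, with the following properties.
\begin{itemize}
\item[\textup{(i)}] The type-I error tends to zero uniformly over $f\in\FB$.
\item[\textup{(ii)}] The type-II error tends to zero for every $f\in\FB$ and every $g$ with $g(k)=O(k)$ that is not a multiple of $f$, whenever $\omega_n\sqrt n\le\Delta\ll n$.
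\end{itemize}
\end{theorem}

The rate is optimal: by Theorem~\ref{thm:sqrt}, for the pairs covered there it cannot be improved even when $f$, $g$ and $\tau$ are known.

\section{Overview of proof ideas}\label{sec:overview}

This section is informal, and the proofs do not rely on it.

\paragraph*{Step 1: Change one vertex.} As in~\cite{DGX}, the distance caused by $\Delta$ changed vertices is at most $\Delta$ times the distance caused by changing only the last vertex. Let $\cL$ be the likelihood ratio for that one vertex when the history is known.

\paragraph*{Step 2: Average over rotations.} For each $s$ among the last $\eps n$ arrival times, we define a bijection of histories that leaves the unlabeled graph unchanged and moves a vertex from the component of $s$ to the end. This lets us replace $\cL$ by an average of $\eps n$ terms. When $f$ is not affine, each term carries a weight that depends on the whole history. We show that resampling one vertex changes almost all of these weights by only $O(1/n)$.

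\paragraph*{Step 3: Compare with an independent sample.} The average fluctuates no more than a mean of $n$ independent copies of $\cL$. If $\cL$ has a finite $r$th moment with $1<r\le2$, this fluctuation is $n^{1/r-1}$, so detection needs $\Delta\gtrsim n^{1-1/r}$. The situation resembles sparse mixture detection~\cite{DJ}. Sublinear networks have degree moments of all orders, so $r=2$ is allowed. In a scale-free network the second moment of $\cL$ stays bounded only for $\beta<\rho/2$. For larger $\beta$, the evidence lies in rare vertices that send all their edges to hubs.

\paragraph*{Step 4: Use statistics that do not depend on age.} For general $f$ the normalizing constants are random, and urn models of this kind can fluctuate by more than $\sqrt n$~\cite{Jan}. But the normalizing constants affect pendant trees only through a common time change. Call a linear combination of pendant-tree counts \emph{neutral} if the descendant tree of a vertex contributes mean zero at every age. Neutral statistics are $O(\sqrt n)$ whatever the time change does. A dimension count shows that every change of rule shifts some neutral statistic, and that refitting $f$ cannot undo the shift.

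\section{Proofs of the main theorems}\label{sec:main}

Write $d_v(t)$ for the degree of $v$ in $G_t$, $S_p(t)=\sum_{v\le t}d_v(t)^p$, and $\cF_t$ for the history up to time $t$. At least half of the vertices have degree at most $4m$ at any step. Hence, for every attachment function $g$,
\begin{equation}\label{eq:Z}
Z^g_{t,i}\ge ct,\qquad\text{and}\qquad Z^g_{t,i}\le Ct\ \text{ if }g(k)=O(k).
\end{equation}
The following estimates under $\mathcal H_0$ are standard.

\begin{lemma}\label{lem:deg}
\textup{(a)} If $f(k)=o(k)$, then $\E S_p(t)=O(t)$ for every $p\ge1$.

\textup{(b)} Let $f(k)=k+\delta$. For $p>0$ and $\max(v,2)\le t\le t'$,
\[
\E[d_v(t')^p\mid\cF_t]\le C_p(t'/t)^{\chi p}d_v(t)^p .
\]
Hence $\E S_p(t)=O(t^{\max(1,\chi p)})$, with an extra factor $\log t$ if $\chi p=1$. Moreover, for $3\le\nu\le t$ and $x>0$,
\[
\Pr\Big(\sum_{v\le\nu}d_v(t)\le x\nu^{1-\chi}t^\chi\Big)\le Cx .
\]
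\end{lemma}

\begin{proof}
(a) A step of vertex $t$ raises $S_p$ in conditional mean by at most $C\sum_vd_v^{p-1}f(d_v)/t$. This is at most $S_p/(4mt)+C'$, because $f(k)=o(k)$. So $\E S_p(t)\le(1+\frac1{2t})\E S_p(t-1)+C$, which gives the claim.

(b) Let $D$ be the sum of $d_v+\delta$ over a fixed set of vertices already present. A step with normalizing constant $Z$ raises $D$ by one with probability $D/Z$. It therefore multiplies the conditional mean of $D(D+1)\cdots(D+p-1)$ by $1+p/Z$, and that of $1/(D-1)$ by $1-1/Z$. The sum of $1/Z$ over the steps between times $t$ and $t'$ is $\chi\log(t'/t)+O(1/t)$. This proves the first bound for integer $p$, and Jensen's inequality gives the other $p$. For the set $[\nu]$ we have $D-1\ge(m+\delta)\nu$ at time $\nu$, so $\E[1/(D-1)]\le C\nu^{\chi-1}t^{-\chi}$ at time $t$. Markov's inequality finishes the proof.
\end{proof}

Fix a history up to a time $M<n$. Let $\mathsf D_n$ be the total variation distance between the two conditional laws of the unlabeled $G_n$ in which vertex $n$ uses $f$ or $g$, while the vertices $M+1,\dots,n-1$ use $f$.

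\begin{proposition}\label{prop:sub}
Assume \textup{(S)}. There is an exponent $q$ with the following property. For every $K$ there are $\eps,C>0$ such that $\mathsf D_n\le C/\sqrt n$ whenever $\eps n/4\le n-M\le\eps n$ and $S_q(M)\le Kn$.
\end{proposition}

\begin{proposition}\label{prop:aff}
Let $f(k)=k+\delta$ and $|g(k+1)-g(k)|=O(k^{\beta-1})$ with $\beta\ge1$. Let $1<r\le2$ and $r'>r$. There is $\eps>0$ with the following property. If $\eps n/4\le n-M\le\eps n$, and $Z^g_{n,i}\ge S_\beta(M)/K$ for all $i$ and all continuations of the history, then
\[
\mathsf D_n\le C_K\,n^{1/r-1}\Lambda^m,\qquad \Lambda=\frac n{S_\beta(M)}\Big(\frac{S_{1+r'(\beta-1)}(M)}n\Big)^{1/r'} .
\]
\end{proposition}

\begin{proposition}\label{prop:test}
Let $B\ge1$ and $\sqrt n\,\eta_n\to\infty$. There are tests $\Psi_n$, depending only on $m$, $B$ and $\eta_n$, whose type-I error tends to zero uniformly over $\FB$ and which satisfy the following. Let $f\in\FB$, let $g$ be any attachment function that is not a multiple of $f$, let $\Delta\ll n$, and put
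\[
\theta_n=\sum_{t>\tau}\sum_{i=1}^m1/Z^g_{t,i}.
\]
For every deterministic sequence $\theta_n^*\gg\eta_n$, the probability under $\mathcal H_1$ that $\Psi_n$ accepts and $\theta_n\ge\theta_n^*$ tends to zero.
\end{proposition}

\begin{proposition}\label{prop:hub}
In the setting of Theorem~\ref{thm:hub}, if $n^{\gamma+\eps}\le\Delta\ll n$, some test has both error probabilities tending to zero.
\end{proposition}

\paragraph*{Interpolation.} Let $\Delta\ll n$ and $M=n-\lfloor\eps n/2\rfloor$. Condition on the history up to time $M$. The laws $\QQ_{n,t}$ and $\QQ_{n,t-1}$ apply the same Markov kernel to the unlabeled graph after time $t$, so their conditional distance is at most $\mathsf D_t$. For every event $\mathcal E\in\cF_M$, the triangle inequality gives
\begin{equation}\label{eq:hybrid}
\TV(\PP_n,\QQ_{n,\tau})\le\Pr(\mathcal E^c)+\Delta\sup_{\mathcal E}\max_{\tau<t\le n}\mathsf D_t .
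\end{equation}
For large $n$, all these $t$ satisfy $\eps t/4\le t-M\le\eps t$.

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Let $\Delta\ll\sqrt n$. Under (S), take $\mathcal E=\{S_q(M)\le Kn\}$. Lemma~\ref{lem:deg}, Proposition~\ref{prop:sub} and~\eqref{eq:hybrid} give $\TV\le C/K+C_K\Delta/\sqrt n$. Let $n\to\infty$ and then $K\to\infty$.

Under (A) we have $\chi(2\beta-1)<1$. Choose $r=2$ and $r'>2$ such that $q=1+r'(\beta-1)$ satisfies $\chi q<1$. On $\mathcal E=\{S_q(M)\le Kn\}$ we have $M\le S_\beta(M)\le Kn$. So $\Lambda\le C_K$, and Proposition~\ref{prop:aff} applies by~\eqref{eq:Z}. We conclude as before.

Now let $\Delta=\omega_n\sqrt n\ll n$ with $\omega_n\to\infty$. After rescaling, $f\in\FB$ for some $B$. Take $\eta_n=\omega_n^{1/3}/\sqrt n$, and reject if $\Psi_n$ rejects or if $S_\beta(n)>\omega_n^{1/3}n$. In both cases (S) and (A), $\E S_\beta(n)=O(n)$ under $\mathcal H_0$, so the type-I error tends to zero. Since $g(k)=O(k^\beta)$ and degrees only increase, $S_\beta(n)\le\omega_n^{1/3}n$ forces $\theta_n\ge c\omega_n^{2/3}/\sqrt n\gg\eta_n$. By Proposition~\ref{prop:test}, the type-II error tends to zero.
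\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hub}]
Detection is Proposition~\ref{prop:hub}. For impossibility, note that
\[
b=\frac{(1-\chi\beta)_+}{1-\chi}\le\frac12,\qquad\zeta=\min\{1,m(1-\chi)\}.
\]
The condition on $Z^g$ in Proposition~\ref{prop:aff} holds because $g(k)\ge ck^\beta$. Let $q=1+r'(\beta-1)$, where $r'$ will be chosen with $\chi q\ne1$. Let $\mathcal E$ be the event that $S_\beta(M)\ge n^{\max(1,\chi\beta)}/K$ and $S_q(M)\le Kn^{\max(1,\chi q)}$. By Lemma~\ref{lem:deg}(b), with $\nu=3$ for the first inequality, $\Pr(\mathcal E^c)$ tends to zero as $K\to\infty$, uniformly in $n$.

If $\zeta<1$, take $r=2$ and $r'$ slightly above $2$. Then $\chi q>1$, and on $\mathcal E$ we have $\Lambda\le C_Kn^a$ with $a=1-\max(1,\chi\beta)+(\chi q-1)/r'$. As $r'\downarrow2$, $a$ tends to $(1-\chi)(\frac12-b)$. Since $\gamma=\frac12-\zeta(\frac12-b)$, we get $\mathsf D_t\le C_Kn^{-\gamma+\eps/2}$.

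If $\zeta=1$, then $\gamma=b$, and there is nothing to prove unless $b>0$. In that case take $r<r'$ slightly below $1/(1-b)=(1-\chi)/(\chi(\beta-1))\le2$. Then $\chi q<1$, so $\Lambda\le C_K$, and again $\mathsf D_t\le C_Kn^{-\gamma+\eps/2}$. In both cases~\eqref{eq:hybrid} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blind}]
Apply Proposition~\ref{prop:test} with $\eta_n=\sqrt{\omega_n/n}$. By~\eqref{eq:Z}, $\theta_n\ge c\Delta/n\gg\eta_n$.
\end{proof}

\section{Bounding the one-step distance}\label{sec:lower}

Throughout this section we condition on the history up to time $M$, and $P$ and $\E$ refer to the conditional null law. Let $W=\{M+1,\dots,n\}$. Vertices outside $W$ are \emph{old}. Put $w_v=d_v(M)$ for old $v$ and $w_v=m$ for $v\in W$. A \emph{history} is an array $H=(X_{t,i})_{t\in W,\,i\le m}$ with $X_{t,i}\in[t-1]$. Its probability is
\begin{equation}\label{eq:prob}
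P(H)=\frac{\prod_{v}\prod_{j=w_v}^{d_v(n)-1}f(j)}{\prod_{t\in W}\prod_iZ^f_{t,i}(H)}>0 .
\end{equation}
If vertex $n$ uses $g$, this probability is multiplied by
\[
\cL(H)=\prod_{i=1}^m\frac{g(k_i)}{f(k_i)}\,\frac{Z^f_{n,i}}{Z^g_{n,i}},
\]
where $k_i$ is the degree of $X_{n,i}$ just before step $(n,i)$.

\subsection{Rotations and clusters}

For $s\in W$, let $\cC(s)$ be the component of $s$ in the subgraph of $G_n$ induced by $W$. Let $s=s_1<\dots<s_j$ be its elements that are at least $s$. Define the \emph{rotation} $\sigma_sH$ by renaming vertices as follows:
\[
s_i\mapsto s_{i+1}-1\ \ (i<j),\qquad s_j\mapsto n,\qquad t\mapsto t-1\ \ (t>s,\ t\notin\cC(s)).
\]
Vertices below $s$ keep their names, and every vertex keeps the order of its $m$ edges.

\begin{lemma}\label{lem:rot}
For every function $R$ of the history and every function $\Phi$ of the unlabeled graph,
\[
\E[R\Phi]=\E[\bar R\Phi],\qquad\text{where}\quad \bar R(H)=\frac1{|W|}\sum_{s\in W}R(\sigma_sH)\frac{P(\sigma_sH)}{P(H)} .
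\]
\end{lemma}

\begin{proof}
The renaming is a permutation that preserves the order within each component of the subgraph induced by $W$. So $\sigma_sH$ is a history with the same unlabeled graph. The elements at least $s$ of the component of $n$ in $\sigma_sH$ are $s_2-1,\dots,s_j-1,n$, and they determine the renaming. Hence $\sigma_s$ is injective, and so bijective. Substitute $\sigma_sH$ for $H$ in $\sum_HP(H)R(H)\Phi(H)$ and average over $s$.
\end{proof}

We will generate $H$ from independent variables $(U_t)_{t\in W}$. If $F$ is a function of them and $F^{(t)}$ is its value after resampling $U_t$, then
\begin{equation}\label{eq:ES}
\E|F-\E F|^r\le2\sum_{t\in W}\E|F-F^{(t)}|^r\qquad(1\le r\le2).
\end{equation}
Indeed, the von Bahr--Esseen inequality~\cite{vBE} states that $\E|\sum_t\xi_t|^r\le2\sum_t\E|\xi_t|^r$ for martingale differences, and we apply it to $\xi_t=\E[F-F^{(t)}\mid U_s,\,s\le t]$. The next lemma controls how far the effect of resampling spreads.

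\begin{lemma}\label{lem:cluster}
Let $x_v\ge1$ for $v\in[n]$, with $x_v\le C_0$ on $W$. Suppose the vertices $t\in W$ make independent numbers $\nu_t$ of picks, with $\E\nu_t^j\le j!\,C_0^j$ for all $j$. Suppose that, given these numbers, the picks are independent and each equals $v$ with probability at most $C_0x_v/n$. A pick may be void. Let $\Gamma$ join each $t$ to its picks, and call the component $\cK(t)$ of $t$ in $\Gamma$ its \emph{cluster}. For every integer $p\ge1$ and every $K\ge1$ there are $\eps,C>0$ such that, if $|W|\le\eps n$ and $\sum_vx_v^{2p+1}\le Kn$, then
\[
\E\Big(\sum_{v\in\cK(t)}x_v\Big)^p\le C\qquad(t\in W).
\]
\end{lemma}

\begin{proof}
Consider a fixed tree on a subset of $[n]$, with $e$ edges. It cannot lie in $\Gamma$ unless each of its edges meets $W$. Sum over which endpoint of each edge made the pick, and over which pick it was. This shows that the tree lies in $\Gamma$ with probability at most
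\[
n^{-e}\prod_v\deg(v)!\,(C_1x_v)^{\deg v},
\]
where degrees are taken in the tree and $C_1$ depends only on $C_0$.

Expand the $p$th power as a sum over $v_1,\dots,v_p$. If these all lie in $\cK(t)$, take a minimal subtree of $\Gamma$ containing them and $t$. Call $t$, the $v_i$ and the vertices of degree at least $3$ its \emph{nodes}. There are at most $2p+1$ nodes, of degree at most $p+1$, joined by paths in one of boundedly many patterns.

On a path with $j$ interior vertices, at least $\lfloor j/2\rfloor$ of them lie in $W$. Summing the factor $2C_1^2x_v^2/n$ over an interior vertex gives at most $CK$, and at most $C\eps$ if the vertex is in $W$. So each path contributes at most $n^{-1}\sum_j2^j(CK)^j\eps^{\lfloor j/2\rfloor}$, which is $O(1/n)$ for small $\eps$. There are as many paths as nodes other than $t$. Summing over each such node, with its factor $1/n$, gives at most $C\sum_vx_v^{2p+1}/n\le CK$.
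\end{proof}

\subsection{Proof of Proposition~\ref{prop:sub}}

\paragraph*{Encoding.} Let $B_0=\sup_k|f(k+1)-f(k)|+1$. Give each vertex $v\in[n]$ an interval $[0,f(w_v)]$, and each step $(t,i)$ with $t\in W$ an interval $[0,B_0]$. The \emph{owner} of an interval is $v$ or $t$, respectively. The total length is at most $Cn$. Each step draws independent uniform points from the disjoint union of the intervals, and examines them in order until one is accepted. A step of vertex $t$ reads a point $y$ as follows.
\begin{itemize}
\item If $y$ lies in the interval of a vertex $v<t$, it proposes $v$ at height $y$.
\item If $y$ lies in the interval of an earlier step, which was the $j$th step after time $M$ to have head $v$, it proposes $v$ at height $f(w_v)+(j-1)B_0+y$.
\item Any other point is rejected.
\end{itemize}
A proposal of $v$ is accepted if its height is at most $f(d_v)$, where $d_v$ is the current degree, and then $v$ is the head. The heights available to $v$ cover $[0,f(w_v)+(d_v-w_v)B_0]\supset[0,f(d_v)]$ exactly once. So the head has the correct conditional law.

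Call a point \emph{sure} if it lies in the interval of an old vertex and $y\le\frac12\inf f$. A sure point is always accepted. Cut the list of each step at its first sure point, and let $U_t$ consist of the $m$ lists of vertex $t$. The sure points and the other points both have total length at least $cn$. Hence the list lengths are geometric with bounded mean. Given the lengths, the points are independent, and each has owner $v$ with probability at most $Cw_v/n$.

Let $t$ pick the owners of the points in $U_t$, and apply Lemma~\ref{lem:cluster} with $x_v=w_v$. Taking $p=\lceil4m\beta+4\rceil$ and $q=2p+1$, we obtain for small $\eps$
\begin{equation}\label{eq:R}
\E R_s^p\le C,\qquad R_s=\sum_{v\in\cK(s)}w_v\qquad(s\in W).
\end{equation}
By induction over the steps, every head $X_{t,i}$ lies in $\cK(t)$, and the heads of the steps in a cluster are determined by the lists in that cluster. In particular $\cC(s)\subset\cK(s)$. The final degrees in $\cK(s)$ sum to at most $2R_s$.

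\paragraph*{The weights.} By Lemma~\ref{lem:rot}, $\E\bar\cL=1$ and $2\mathsf D_n\le\E|\bar\cL-1|$. Here $\bar\cL=|W|^{-1}\sum_sV_s$, with $V_s=\cL(\sigma_sH)J_s$ and $J_s=P(\sigma_sH)/P(H)$.

Fix $s\le t<n$. Compare the graph before step $(t+1,i)$ of $H$ with the graph before step $(t,i)$ of $\sigma_sH$. Up to renaming, they differ by one vertex of $\cC(s)$ and by at most $2m$ edges sent from $\cC(s)$. Since $f$ has bounded increments, the difference
\[
y_{t,i}=Z^f_{t+1,i}(H)-Z^f_{t,i}(\sigma_sH)
\]
is $O(1)$, and it is determined by the lists in $\cK(s)$. The numerator of~\eqref{eq:prob} is unchanged by rotation, so
\begin{equation}\label{eq:J}
J_s=\prod_i\frac{Z^f_{s,i}(H)}{Z^f_{n,i}(\sigma_sH)}\ \prod_{t=s}^{n-1}\prod_i\Big(1-\frac{y_{t,i}}{Z^f_{t+1,i}(H)}\Big)^{-1}.
\end{equation}
By~\eqref{eq:Z}, $J_s\le C$ and $V_s\le CR_s^{m\beta}$.

\paragraph*{Resampling.} Resample $U_u$ for one $u\in W$, and mark the new quantities by primes. The set $\mathcal U=\cK(u)\cup\cK'(u)$ is a union of clusters both before and after resampling, and nothing changes outside it. Put $R=R_u+R_u'$. The terms with $s\in\mathcal U$ contribute at most $CR^{m\beta+1}$ to $\sum_s|V_s-V_s'|$.

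For $s\notin\mathcal U$, the renaming, the numbers $y_{t,i}$ and the degrees $k_i$ in $\cL(\sigma_sH)$ do not change. Each normalizing constant, in $H$ or in $\sigma_sH$, is at least $cn$ and changes only through the vertices of $\mathcal U$. The change is $O(R)$ for $f$ and $O(R^\beta)$ for $g$. So the logarithms of $\cL(\sigma_sH)$ and of the first product in~\eqref{eq:J} change by $O(R^\beta/n)$. The logarithm of each of the $O(n)$ remaining factors changes by $O(R/n^2)$. Thus $|V_s-V_s'|\le CR_s^{m\beta}R^\beta/n$, and
\[
|\bar\cL-\bar\cL'|\le\frac Cn\Big(R^{m\beta+1}+R^\beta\cdot\frac1n\sum_{s\in W}R_s^{m\beta}\Big).
\]
By~\eqref{eq:R} and the Cauchy--Schwarz inequality, $\E(\bar\cL-\bar\cL')^2\le C/n^2$. Now~\eqref{eq:ES} gives $\operatorname{Var}\bar\cL\le C/n$. \qed

\subsection{Proof of Proposition~\ref{prop:aff}}

Write $S_p=S_p(M)$ and $q=1+r'(\beta-1)$. H\"older's inequality gives $S_\beta\le S_1^{1-1/r'}S_q^{1/r'}$, so $\Lambda\ge c$. Lemma~\ref{lem:deg}(b) and Minkowski's inequality show that, for each $p\ge1$, every moment of $S_p(n)/S_p$ is bounded. The constants $Z^f_{t,i}$ are now deterministic, so $P(\sigma_sH)=P(H)$.

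\paragraph*{Encoding.} Each step of a vertex $t\in W$ independently chooses either a vertex $v<t$, with weight $w_v+\delta$, or an earlier step after time $M$, with weight $1$. Its head is the chosen vertex, or the head of the chosen step. This produces the null law. Let $U_t$ be the $m$ choices of $t$. Say that $t$ picks $u\in W$ if it chooses $u$ or a step of $u$; choices of old vertices are void. Then $\cC(t)\subset\cK(t)$. By Lemma~\ref{lem:cluster} with $x_v=1$, any prescribed moment of $|\cK(t)|$ is bounded once $\eps$ is small. We will need only finitely many moments.

When $U_t$ is resampled, mark the new quantities by primes and put $\kappa=|\cK(t)|+|\cK'(t)|$. A step can change its head only if its chain of choices leads to a step of $t$. Such a step belongs to a vertex of $\cK(t)\cap\cK'(t)$. So every degree changes by at most $m\kappa$, and by a factor of at most $1+\kappa$. Below, $a$ denotes a constant depending only on $m$ and $\beta$.

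For a random array $Y=(Y_u)_{u\in W}$, write $\|Y\|_p^p=|W|^{-1}\sum_u\E|Y_u|^p$. Suppose that $F$ and $Y\ge0$ are functions of $(U_t)$ such that, for every $t$,
\begin{equation}\label{eq:infl}
|F-F'|\le C\kappa^a\Big(\sum_{u\in\cK(t)}Y_u+\sum_{u\in\cK'(t)}Y_u'\Big).
\end{equation}
Then, for any fixed $p>r$,
\begin{equation}\label{eq:conc}
(\E|F-\E F|^r)^{1/r}\le Cn^{1/r}\|Y\|_p .
\end{equation}
To see this, apply~\eqref{eq:ES} and use the symmetry between primed and unprimed quantities. Choose $s\in(r,p)$ and remove $\kappa^a$ by H\"older's inequality. Then use
\[
\sum_t\Big(\sum_{u\in\cK(t)}Y_u\Big)^s\le\sum_u|\cK(u)|^sY_u^s,
\]
and remove $|\cK(u)|$ by H\"older's inequality again.

\paragraph*{Two moment bounds.} Put
\[
y_u=\sum_id_{X_{u,i}}(n)^{\beta-1},\qquad \ell_u=\Big(\frac n{S_\beta}\Big)^m\prod_id_{X_{u,i}}(n)^{\beta-1}.
\]
Let $I\subset[m]$. By Lemma~\ref{lem:deg}(b) and H\"older's inequality, the conditional mean of $\prod_{i\in I}d_{X_{u,i}}(n)^{q-1}$ given $\cF_u$ is at most $C\prod_{i\in I}d_{X_{u,i}}(u-1)^{q-1}$. Given $\cF_{u-1}$, the heads $(X_{u,i})_{i\in I}$ equal $(v_i)$ with probability at most $C\prod_{i\in I}(d_{v_i}(u-1)/n)$. So the unconditional mean is at most $C\,\E(S_q(n)/n)^{|I|}\le C(S_q/n)^{|I|}$. This gives
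\begin{equation}\label{eq:mom}
\|y\|_{r'}\le C\Lambda S_\beta/n,\qquad\|\ell\|_{r'}\le C\Lambda^m .
\end{equation}

\paragraph*{Freezing the normalizing constant.} Let $z=\E Z^g_{n,1}\ge S_\beta/K$ and $\cL^0=\cL\prod_i(Z^g_{n,i}/z)$. By the bound on the increments of $g$, the function $Z^g_{n,1}$ satisfies~\eqref{eq:infl} with $Y=y$. Hence
\[
(\E|Z^g_{n,1}-z|^r)^{1/r}\le CS_\beta n^{1/r-1}\Lambda.
\]
Let $\E_g$ denote expectation when vertex $n$ uses $g$; this does not affect the law of $\cF_{n-1}$. Then
\begin{align*}
\E|\cL-\cL^0|&=\E_g\Big|1-\prod_i\frac{Z^g_{n,i}}z\Big|\\
&\le C\,\E_g\Big[\Big(\frac{S_\beta(n-1)}{S_\beta}\Big)^{m-1}\frac{|Z^g_{n,1}-z|+\sum_id_{X_{n,i}}(n-1)^{\beta-1}}{S_\beta}\Big].
\end{align*}
Given $\cF_{n-1}$, the sum over $i$ has mean at most $CS_{2\beta-1}(n-1)/S_\beta$. Also,
\[
S_{2\beta-1}\le S_\beta\max_vw_v^{\beta-1}\le S_\beta S_q^{1/r'}=S_\beta^2n^{1/r'-1}\Lambda.
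\]
H\"older's inequality therefore gives
\begin{equation}\label{eq:freeze}
\E|\cL-\cL^0|\le Cn^{1/r-1}\Lambda .
\end{equation}

\paragraph*{The rotated average.} Let $F=\sum_{s\in W}\cL^0(\sigma_sH)$. If $u=\max\cC(s)$, the term of index $s$ equals
\[
z^{-m}\prod_iZ^f_{n,i}\,\frac gf\big(d_{X_{u,i}}(n)-o_{u,i}\big),\qquad o_{u,i}=\#\{j\ge i:X_{u,j}=X_{u,i}\}.
\]
The function $g/f$ is $O(k^{\beta-1})$ and has increments $O(k^{\beta-2})$. In particular this term is at most $C\ell_u$. For $v\in[n]$ and $u\in W$, define
\[
I_v=\frac1{d_v(n)}\sum_{\substack{u\in W,\ i\le m\\X_{u,i}=v}}|\cK(u)|\,\ell_u,\qquad Y_u=\ell_u+\sum_iI_{X_{u,i}} .
\]

We check~\eqref{eq:infl} for this $F$ and $Y$. The terms with $s\in\cK(t)\cup\cK'(t)$ contribute at most $C\kappa\sum(\ell_u+\ell'_u)$, summed over that same set. If $u$ lies in only one of the two clusters, its heads do not change, so $\ell_u$ and $\ell_u'$ agree up to a factor $C\kappa^a$. These terms therefore obey~\eqref{eq:infl}.

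For any other $s$, the vertex $u=\max\cC(s)$ and its heads do not change. The term changes by at most $C\kappa^a\ell_u\sum1/d_{X_{u,i}}(n)$, summed over the heads of $u$ whose degree changes. The same bound holds with primes. Each $u$ arises from at most $|\cK(u)|$ values of $s$. So a vertex $v$ whose degree changes accounts for at most $C\kappa^a\min(I_v,I_v')$. Every such $v$ is the old or the new head of a step in $\cK(t)\cap\cK'(t)$. This proves~\eqref{eq:infl}.

At most $d_v(n)$ steps have head $v$, so Jensen's inequality gives $\sum_{u,i}I_{X_{u,i}}^p\le m\sum_u(|\cK(u)|\ell_u)^p$. Hence $\|Y\|_p\le C\|\ell\|_{r'}$ for $r<p<r'$. The rotated average of $\cL^0$ is $F/|W|$, and by~\eqref{eq:conc} and~\eqref{eq:mom} it is within $Cn^{1/r-1}\Lambda^m$ of its mean $\E\cL^0$ in $L^1$. Since $\E\cL=1$, Lemma~\ref{lem:rot} gives
\[
2\mathsf D_n\le2\,\E|\cL-\cL^0|+Cn^{1/r-1}\Lambda^m .
\]
Together with~\eqref{eq:freeze} and $\Lambda\ge c$, this is the claim. \qed

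\section{Testing with pendant trees}\label{sec:trees}

We now prove Proposition~\ref{prop:test}. In this section $T$ denotes a finite unlabeled rooted tree, $\bullet$ is the one-vertex tree, $c(x)$ is the number of children of $x\in T$, and $T+x$ is $T$ with a new child at $x$. Write $f_j=f(m+j)$. For a finitely supported function $\varphi$ on trees, define
\[
(A_f\varphi)(T)=\sum_{x\in T}f_{c(x)}\big(\varphi(T+x)-\varphi(T)\big),\qquad E_f\varphi(a)=(e^{aA_f}\varphi)(\bullet).
\]
The operator $A_f$ is linear in $f$ and is defined for any real sequence $(f_j)$. For $f\in\FB$, $E_f\varphi(a)$ is the mean of $\varphi$ at time $a$ for the tree that starts from $\bullet$ and in which each vertex $x$ gains children at rate $f_{c(x)}$.

The functions supported on a finite family of trees closed under leaf deletion form an $A_f$-invariant space. On this space $A_f$ is triangular, and its diagonal entries are at most $-f_0=-1$. So $E_f\varphi$ is analytic and decays exponentially, and we set $E_f\varphi(\infty)=0$. By Duhamel's formula, $E_f\varphi(a)$ is smooth in the finitely many values $f_j$ on which it depends, and its first two derivatives are bounded uniformly in $a$ and $f\in\FB$.

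\subsection{The test}

For an undirected multigraph $G$, let $N_T(G)$ count the vertices $v$ with the following property: some vertex set induces a copy of $T$ rooted at $v$ in which each vertex $x$ has degree $m+c(x)$ in $G$. Write $\langle\varphi,N(G)\rangle=\sum_T\varphi(T)N_T(G)$.

\begin{lemma}\label{lem:counts}
Let $f\in\FB$ and let $\varphi$ be finitely supported.

\textup{(a)} Under $\mathcal H_0$ there is a random probability measure $\mu_n$ on $[0,\infty)$, not depending on $\varphi$, such that
\[
\E\Big(\frac{\langle\varphi,N(G_n)\rangle}n-\int E_f\varphi\,d\mu_n\Big)^2\le\frac{C(\varphi,m,B)}n .
\]
For large $n$, it gives mass at least $1/5$ to a fixed compact subset of $(0,\infty)$.

\textup{(b)} Under $\mathcal H_1$, with $\Delta\ge1$,
\[
\langle\varphi,N(G_n)\rangle=\langle\varphi,N(G_\tau)\rangle+\Delta\varphi(\bullet)+\theta_n\big(\langle A_g\varphi,N(G_\tau)\rangle+O(\Delta)\big)+\xi,
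\]
where the constant in $O(\Delta)$ is deterministic and $\E\xi^2\le C\Delta$.
\end{lemma}

\begin{proof}
Consider only trees with at most $\ell$ edges, where $\ell$ is large enough for the support of $\varphi$. Direct each edge toward its head. Say that $v$ has \emph{type} $T$ if the vertices having a directed path to $v$, including $v$, induce a copy of $T$ rooted at $v$.

The number of vertices of type $T$ differs from $N_T$ by $O(1)$. Indeed, every vertex $v\ne1$ of type $T$ is counted by $N_T$. Conversely, take a copy of $T$ counted by $N_T$ that avoids vertex $1$. Each of its vertices $x$ has exactly $c(x)$ incoming edges. By induction from the leaves, these are the edges from its children in $T$, so the root has type $T$. Only $O(1)$ roots have a copy containing vertex $1$, since all degrees in the copy are at most $m+\ell$.

Let $x$ be the vector of type counts. A new vertex is counted as type $\bullet$ just before its first step. A step affects only the types of vertices reachable from its head by a directed path of length at most $\ell$. There are $O(1)$ of these, because out-degrees are at most $m$.

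Suppose that $v$ has type $T$ and that the vertex $t$ now attaching is not yet in its tree. Then the step turns $T$ into $T+y$ with probability $f_{c(y)}/Z$ for each $y\in T$, where $Z$ is the normalizing constant. Only $O(1)$ of the trees contain $t$. A vertex whose descendants are too numerous, or do not form a tree, never regains a type with at most $\ell$ edges. So one step changes $\langle\varphi,x\rangle$ by $O(1)$, with conditional mean
\[
\big(\langle A_f\varphi,x\rangle+O(1)\big)/Z .
\]
The same holds with $g$ in place of $f$ after time $\tau$. Since $x$ moves by $O(\Delta)$ after time $\tau$, summing over steps proves (b).

For (a), let $Q$ be the transpose of $A_f$. By~\eqref{eq:Z} and $|x|\le t$, a step of vertex $t$ maps $x$ to $e^{Q/Z}x+\xi'$, where $|\xi'|\le C$ and the conditional mean of $\xi'$ is $O(1/t)$. Define $\bar x$ by the same recursion and the same arrivals, but without $\xi'$. At the end,
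\[
\langle\varphi,\bar x\rangle=\sum_{v\le n}E_f\varphi(a_v),\qquad a_v=\sum_{t\ge\max(v,3)}\sum_i1/Z^f_{t,i}.
\]
The norm $\|y\|^2=\int_0^\infty|e^{aQ}y|^2da$ is equivalent to the Euclidean norm, uniformly over $\FB$, and every $e^{aQ}$ is a contraction for it. Since $\|x-\bar x\|\le Ct$, each step raises $\E\|x-\bar x\|^2$ by at most $C$. So $\E\|x-\bar x\|^2\le Cn$ at the end. Take $\mu_n$ to be the empirical measure of $a_1,\dots,a_n$. By~\eqref{eq:Z}, $c\le a_v\le C$ for $n/4\le v\le n/2$.
\end{proof}

The test $\Psi_n$ accepts if there are $f'\in\FB$ and a probability measure $\mu'$ on $[0,\infty]$ such that
\begin{equation}\label{eq:test}
\Big|\frac{N_T(G_n)}n-\int E_{f'}\one_T\,d\mu'\Big|\le\eta_n\qquad\text{for all $T$ with at most $\ell_n$ edges.}
\end{equation}
Here $\ell_n\to\infty$ so slowly that $\sum_TC(\one_T,m,B)\ll n\eta_n^2$, where the sum is over these trees. Under $\mathcal H_0$, the choice $(f',\mu')=(f,\mu_n)$ works with high probability, uniformly over $\FB$, by Chebyshev's inequality. It remains to study the power.

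\subsection{Neutral functions}

Fix $K\ge2$. Let $\mathcal V$ be the space of finitely supported functions that vanish on every tree in which some vertex has more than $K$ children. On $\mathcal V$, the operator $A_f$ depends only on $f_0,\dots,f_K$. Call $\varphi\in\mathcal V$ \emph{neutral} if $E_f\varphi\equiv0$, that is, if $(A_f^j\varphi)(\bullet)=0$ for all $j\ge0$. The neutral functions form an $A_f$-invariant space $\cN_f$. For $h=(h_0,\dots,h_K)$, put
\[
D_h\varphi(a)=\frac d{ds}E_{f+sh}\varphi(a)\Big|_{s=0}.
\]
The next lemma says that $\cN_f$ determines $f$, and that a change at the last moment cannot be imitated by a permanent change.

\begin{lemma}\label{lem:rigid}
Let $f\in\FB$, and let $h=(h_0,\dots,h_K)$ satisfy $h_0=0$.

\textup{(a)} If $A_h\cN_f\subset\cN_f$, then $h=0$.

\textup{(b)} Suppose $(g_0,\dots,g_{K-1})$ is not a multiple of $(f_0,\dots,f_{K-1})$, and let $\lambda\in\mathbb R$. If $\lambda E_fA_g\varphi=D_h\varphi$ for all $\varphi\in\cN_f$, then $\lambda=0$ and $h=0$.
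\end{lemma}

\begin{proof}
Consider the trees with at most $\ell$ edges in which at most one vertex has more than one child, and no vertex has more than $K$ children. Let $V\subset\mathcal V$ be the space of functions supported on them. Group these trees by their number of edges and their largest number of children. There are at most $(\ell+1)(K+1)$ groups, and the total rate $s=\sum_xf_{c(x)}$ is constant on each.

Apply the operators $A_f+s$, one for each group, in decreasing order of the number of edges. Each removes its group from the support, and can add only trees with fewer edges. So their product annihilates $V$. The functionals $\varphi\mapsto(A_f^j\varphi)(\bullet)$ therefore span a space of dimension at most $(\ell+1)(K+1)$ on $V$. Consequently:
\begin{equation}\label{eq:dim}
\text{at most $(\ell+1)(K+1)$ functionals vanishing on $\cN_f$ can be linearly independent on $V$.}
\end{equation}

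(a) Suppose $h\ne0$, and let $k\ge1$ be the first index with $h_k\ne0$. For $x\ge k$ and $y\ge0$, define
\[
\Theta^h_{x,y}\varphi=(A_f^xA_hA_f^y\varphi)(\bullet).
\]
Let $T_{x,y}$ be the following tree. Start with a path of $x-k$ edges from the root, give its last vertex $\min(k+1,K)$ children, and hang a path of $y$ edges from one of these children. Order the pairs $(x,y)$ first by $x+y$ and then by $x$. We claim that
\begin{equation}\label{eq:tri}
\Theta^h_{x',y'}\one_{T_{x,y}}=0\ \text{ if $(x',y')$ precedes $(x,y)$},\qquad\Theta^h_{x,y}\one_{T_{x,y}}\ne0 .
\end{equation}

Expand the operator product as a sum over sequences of trees from $\bullet$ to $T_{x,y}$. Each factor either adds a leaf or leaves the tree unchanged.

If $k<K$, then $T_{x,y}$ has $x+y+1$ edges. The sum is empty when $x'+y'<x+y$. When $x'+y'=x+y$, every factor must add a leaf. Since $h_j=0$ for $j<k$, the factor $A_h$ must add the $(k+1)$th child of the branching vertex. At least $x$ additions precede this one, and exactly $x$ is possible. All nonzero terms have the sign of $h_k$, so~\eqref{eq:tri} follows.

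If $k=K$, then $T_{x,y}$ has $x+y$ edges. On $\mathcal V$, the operator $A_h$ is multiplication by $-h_K$ times the number of vertices with $K$ children. So the sum is again empty when $x'+y'<x+y$. When $x'+y'=x+y$, all the factors $A_f$ must add a leaf, and the branching vertex must have $K$ children after the first $x'$ of them. This is possible exactly when $x'\ge x$, and again there is no cancellation.

By~\eqref{eq:tri}, the functionals $\Theta^h_{x,y}$ with $x\ge k$ and $x+y<\ell$ are linearly independent on $V$. There are at least $(\ell-k)^2/2$ of them. If $A_h\cN_f\subset\cN_f$, they all vanish on $\cN_f$, which contradicts~\eqref{eq:dim} for large $\ell$.

(b) Put $\hat g=g-(g_0/f_0)f$. Its first nonzero index $k$ satisfies $1\le k<K$, and $E_fA_g\varphi=E_fA_{\hat g}\varphi$ for neutral $\varphi$. Apply the hypothesis to $A_f^y\varphi$ and compare the coefficients of $a^x/x!$. We find that
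\begin{equation}\label{eq:theta}
\lambda\Theta^{\hat g}_{x,y}-\sum_{i+j=x-1}\Theta^h_{i,j+y}\quad\text{vanishes on }\cN_f\qquad(x,y\ge0),
\end{equation}
where $\Theta^h_{i,j}$ is defined by the same formula for all $i,j\ge0$. Each product in the sum has only $x+y$ factors, so it vanishes on $\one_T$ when $T$ has more than $x+y$ edges. If $\lambda\ne0$, the functionals in~\eqref{eq:theta} thus satisfy~\eqref{eq:tri} for the trees associated with $\hat g$. This contradicts~\eqref{eq:dim} as before, so $\lambda=0$. Subtracting~\eqref{eq:theta} at $(x,1)$ from~\eqref{eq:theta} at $(x+1,0)$ now shows that $\Theta^h_{x,0}$ vanishes on $\cN_f$ for all $x$. This says that $A_h\cN_f\subset\cN_f$, and (a) gives $h=0$.
\end{proof}

The data reveal only averages over an unknown distribution of ages. We undo this averaging by placing trees at the end of long stems. For $L\ge1$, define $\varphi_L(T)=\varphi(T')$ if $T$ consists of a path of $L$ vertices from the root, each with exactly one child, followed by the tree $T'$. Set $\varphi_L(T)=0$ for all other trees. If $\varphi\in\mathcal V$, then $\varphi_L\in\mathcal V$. For a bounded continuous function $\kappa$, put
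\[
\cI_L\kappa(a)=\frac{f_0^L\,e^{-f_0a}}{f_1^{L-1}(L-1)!}\int_0^a\big(e^{-f_1x}-e^{-f_1a}\big)^{L-1}e^{(f_0-f_1)x}\kappa(x)\,dx .
\]
This function is continuous on $[0,\infty]$ and vanishes at both ends.

\begin{lemma}\label{lem:stem}
\textup{(a)} $E_f\varphi_L=\cI_LE_f\varphi$. If $\varphi$ is neutral, then so is $\varphi_L$, and
\[
E_fA_g\varphi_L=\cI_LE_fA_g\varphi,\qquad D_h\varphi_L=\cI_LD_h\varphi .
\]

\textup{(b)} Let $\kappa$ be bounded and analytic on $[0,\infty)$, and let $\mu$ be a probability measure on $[0,\infty]$ that charges $(0,\infty)$. If $\int\cI_L\kappa\,d\mu=0$ for all $L$, then $\kappa\equiv0$.
\end{lemma}

\begin{proof}
(a) Let $p_L(u)$ be the probability that the growing tree at time $u$ is the path of $L$ vertices rooted at one end. With $p_0=0$, we have $p_L'=f_0p_{L-1}-(f_0+(L-1)f_1)p_L$. The solution is
\[
p_L(u)=\frac{e^{-f_0u}}{(L-1)!}\Big(\frac{f_0(1-e^{-f_1u})}{f_1}\Big)^{L-1}.
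\]
For $\varphi_L$ to be nonzero at time $a$, the last vertex of this path must gain a child at some time $a-x$, and the $L$ vertices of the stem must gain no more children afterwards. So
\[
E_f\varphi_L(a)=\int_0^af_0\,p_L(a-x)\,e^{-Lf_1x}E_f\varphi(x)\,dx=\cI_LE_f\varphi(a).
\]
A neutral $\varphi$ has $\varphi(\bullet)=0$, and then the definition gives $A_g\varphi_L=(A_g\varphi)_L-Lg_1\varphi_L$. This yields the formula for $E_fA_g\varphi_L$. For the last formula, differentiate $E_f\varphi_L=\cI_LE_f\varphi$ in $f$. The term in which $\cI_L$ is differentiated vanishes because $E_f\varphi\equiv0$.

(b) Suppose $\kappa\not\equiv0$. After a change of sign, $\kappa>0$ on some interval $(0,x_0]$. Then $\cI_L\kappa(a)>0$ for $0<a\le x_0$. For $a>x_0$, the ratio $(e^{-f_1x}-e^{-f_1a})/(e^{-f_1x_0/2}-e^{-f_1a})$ is at least $1$ when $x\le x_0/2$. It is at most $e^{-f_1(x-x_0/2)}$ when $x_0\le x\le a$. So $\cI_L\kappa(a)$ is at least a positive multiple of
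\[
\int_0^{x_0/2}e^{(f_0-f_1)x}\kappa(x)\,dx-\|\kappa\|_\infty\int_{x_0}^\infty e^{-(L-1)f_1(x-x_0/2)+(f_0-f_1)x}\,dx .
\]
This does not depend on $a$ and is positive for large $L$. For such $L$, $\cI_L\kappa>0$ on all of $(0,\infty)$, so $\int\cI_L\kappa\,d\mu>0$.
\end{proof}

\subsection{Power of the test}

Choose $K\ge2$ such that $(g_0,\dots,g_{K-1})$ is not a multiple of $(f_0,\dots,f_{K-1})$. Suppose the probability that $\Psi_n$ accepts and $\theta_n\ge\theta_n^*$ does not tend to zero. Apply Lemma~\ref{lem:counts}(a) at time $\tau$, and also Lemma~\ref{lem:counts}(b). For each fixed tree, the random errors in these lemmas are of smaller order than $n\eta_n$ in probability.

By a diagonal argument we can therefore select one outcome for each $n$ in a subsequence, with the following properties. The test accepts, with witnesses $(f_n',\mu_n')$ in~\eqref{eq:test}. We have $\eta_n\ll\theta_n\le C\Delta/n\to0$. And for every finitely supported $\varphi$,
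\begin{align}
\frac{\langle\varphi,N(G_\tau)\rangle}\tau&=\int E_f\varphi\,d\mu_\tau+O(\eta_n),\label{eq:one}\\
\int E_{f'_n}\varphi\,d\mu_n'&=\frac{\langle\varphi,N(G_\tau)\rangle+\Delta\varphi(\bullet)}n+\theta_n\Big(\frac{\langle A_g\varphi,N(G_\tau)\rangle}n+o(1)\Big)+O(\eta_n).\label{eq:two}
\end{align}
The rest of the argument is deterministic. Pass to a further subsequence along which $\mu_\tau\to\mu$ and $\mu_n'\to\mu'$ weakly on $[0,\infty]$, and $f_n'\to f'\in\FB$ pointwise. Taking limits gives
\begin{equation}\label{eq:same}
\int E_f\varphi\,d\mu=\int E_{f'}\varphi\,d\mu'\qquad\text{for all finitely supported }\varphi .
\end{equation}
The measure $\mu$ charges $(0,\infty)$ by Lemma~\ref{lem:counts}(a). Taking $\varphi$ to be the indicator of the one-edge tree shows that $\mu'$ does too.

\emph{The fitted rule converges to $f$.} If $\varphi\in\cN_{f'}$, then $\varphi_L\in\cN_{f'}$, so~\eqref{eq:same} gives $\int\cI_LE_f\varphi\,d\mu=0$ for all $L$. By Lemma~\ref{lem:stem}(b), $\varphi\in\cN_f$. Exchanging the roles of $(f,\mu)$ and $(f',\mu')$ gives $\cN_f=\cN_{f'}$. This space is invariant under $A_{f'}-A_f$, so Lemma~\ref{lem:rigid}(a) shows that $f'_j=f_j$ for $j\le K$.

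\emph{The remaining error cannot absorb the change.} Let $h^{(n)}=(f'_{n,j}-f_j)_{j\le K}$, which tends to zero. Pass to a subsequence along which
\[
\frac{(\theta_n,h^{(n)})}{\theta_n+|h^{(n)}|}\longrightarrow(\lambda,h)\ne(0,0).
\]
Note that $h_0=0$. Let $\varphi\in\cN_f$, and apply~\eqref{eq:one} and~\eqref{eq:two} to $\varphi_L$ and $A_g\varphi_L$. Expanding $E_{f_n'}\varphi_L$ to first order in $h^{(n)}$ gives
\[
\int D_{h^{(n)}}\varphi_L\,d\mu_n'+O(|h^{(n)}|^2)=\theta_n\int E_fA_g\varphi_L\,d\mu+o(\theta_n).
\]
Since $A_g\varphi_L\in\mathcal V$ and $f'$ agrees with $f$ up to index $K$, \eqref{eq:same} lets us replace $\mu$ by $\mu'$ on the right. Divide by $\theta_n+|h^{(n)}|$, take the limit, and use Lemma~\ref{lem:stem}(a). We obtain
\[
\int\cI_L\big(\lambda E_fA_g\varphi-D_h\varphi\big)\,d\mu'=0\qquad\text{for all }L .
\]
By Lemma~\ref{lem:stem}(b), $\lambda E_fA_g\varphi=D_h\varphi$ for every $\varphi\in\cN_f$. Lemma~\ref{lem:rigid}(b) then gives $(\lambda,h)=(0,0)$, a contradiction. This proves Proposition~\ref{prop:test}. \qed

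\section{Testing with hubs}\label{sec:hubs}

We prove Proposition~\ref{prop:hub}. Fix $\eta>0$ small in terms of $\eps$. The constants in exponents $O(\eta)$ depend only on $m$, $\delta$ and $\beta$. Both tests below reject when
\begin{equation}\label{eq:sane}
S_\beta(n)\le n^{\max(1,\chi\beta)+\eta}
\end{equation}
fails. Under $\mathcal H_0$, \eqref{eq:sane} holds with high probability. Under $\mathcal H_1$ we may restrict attention to the event~\eqref{eq:sane}, on which $Z^g\le Cn^{\max(1,\chi\beta)+\eta}$ at every step.

We use three facts. First, by Lemma~\ref{lem:deg}(b) with large $p$, for each fixed $0<\xi\le1$ the following holds with high probability under $\mathcal H_0$:
\begin{equation}\label{eq:old}
d_v(n)\ge n^{\chi\xi-\eta}\quad\Longrightarrow\quad v\le n^{1-\xi+2\eta/\chi}.
\end{equation}
Second, under $\mathcal H_0$ a vertex $t\ge2$ still has degree $m$ at time $n$ with conditional probability, given $\cF_t$,
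\begin{equation}\label{eq:surv}
s_t=\prod_{u>t}\prod_i\Big(1-\frac{m+\delta}{Z^f_{u,i}}\Big)=(t/n)^{m(1-\chi)}\big(1+O(1/t)\big).
\end{equation}
Third, let $I$ be a sum of adapted indicators, and let $\Pi$ be the sum of their conditional means. Then
\begin{equation}\label{eq:comp}
\Pi/2-O_P(1)\le I\le2\Pi+O_P(1),
\end{equation}
where $O_P(1)$ means bounded in probability. This follows from $\E\exp(\theta I-(e^\theta-1)\Pi)\le1$ with $\theta=\pm1$.

\subsection{The case $\zeta=1$}

Here $\gamma=b$. Put $\xi=1/(m(1-\chi))\le1$ and $D=n^{\chi\xi-\eta}$. Let $Y$ count the vertices of degree $m$ all of whose neighbors have degree at least $D$. Reject if $Y>n^{\eps/3}$.

\emph{Under $\mathcal H_0$.} Let $\nu'=n^{1-\xi+2\eta/\chi}$. By~\eqref{eq:old}, it suffices to bound the number of vertices $t\ge2$ of final degree $m$ whose heads are all at most $\nu'$. By Lemma~\ref{lem:deg}(b) and Minkowski's inequality, all the heads of $t\ge3$ are at most $\nu'$ with probability at most
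\[
C\,\E\Big(\frac1t\sum_{v\le\min(\nu',t-1)}d_v(t-1)\Big)^m\le C(\nu'/t)^{m(1-\chi)}.
\]
By~\eqref{eq:surv}, the expected number is at most $1+Cn(\nu'/n)^{m(1-\chi)}=n^{O(\eta)}$. So the type-I error tends to zero.

\emph{Under $\mathcal H_1$.} Let $\mathcal B=\{v:d_v(\tau)\ge D\}$ and $\nu=\lceil3n^{1-\xi}\rceil$. By Lemma~\ref{lem:deg}(b), with high probability the first $\nu$ vertices have total degree at least $\nu n^{\chi\xi-\eta/2}$ at time $\tau$. Those outside $\mathcal B$ contribute at most $\nu D$, which is negligible. Also, with high probability one of the first three vertices has degree at least $n^{\chi-\eta}$. Hence
\[
\sum_{v\in\mathcal B}d_v(\tau)^\beta\ge n^{-O(\eta)}\max\{n^{1-\xi+\chi\xi\beta},\,n^{\chi\beta}\}.
\]
Use the first term of the maximum if $\chi\beta\le1$, and the second otherwise. On~\eqref{eq:sane}, each step after time $\tau$ has its head in $\mathcal B$ with conditional probability at least $n^{-b/m-O(\eta)}$.

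Let $I$ be the number of vertices after $\tau$ with all their heads in $\mathcal B$. By~\eqref{eq:comp}, $I\ge\Delta n^{-b-O(\eta)}-O_P(1)$. Each step hits one of these vertices that still has degree $m$ with conditional probability at most $CI/n$, by~\eqref{eq:Z}. So, by~\eqref{eq:comp}, at most $CI\Delta/n+O_P(1)$ of them ever gain an edge. Since $n^{b+\eps}\le\Delta\ll n$, we get $Y\ge n^{\eps/2}$ with high probability, unless~\eqref{eq:sane} fails.

\subsection{The case $\zeta<1$}

Now $\zeta=m(1-\chi)$. Let $A_w$ be the number of vertices joined to $w$ by $m$ edges, let $B_w$ be the number of those that have degree $m$, and put
\[
Y_w=B_w-(1-\zeta)A_w .
\]
Reject if some vertex $w$ of degree at least $n^{\chi-\eta}$ has $Y_w>n^{(1-\zeta)/2+\eps/3}$.

\emph{Under $\mathcal H_0$.} We claim that
\begin{equation}\label{eq:Yw}
\E A_w\le Cn^{1-\zeta},\qquad\E|Y_w|\le C\big(n^{(1-\zeta)/2}+w\big).
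\end{equation}
Given this, \eqref{eq:old} with $\xi=1$ and a union bound over $w\le n^{2\eta/\chi}$ show that the type-I error tends to zero.

For $t>\max(w,2)$, let $I_t$ indicate that all the heads of $t$ equal $w$. With $D=d_w(t-1)+\delta$,
\[
\pi_t:=\E[I_t\mid\cF_{t-1}]=\frac{D(D+1)\cdots(D+m-1)}{\prod_iZ^f_{t,i}}.
\]
By the computation in Lemma~\ref{lem:deg}(b), we can write $\pi_t=c_tM_{t-1}$, where $(M_t)$ is a martingale and the numbers $c_t=t^{-\zeta}(1+O(1/t))$ are deterministic. The martingale is of order $d_w(t)^mt^{-m\chi}$, so $\E M_t\le C$. This gives the bound on $\E A_w$.

Vertex $t$ hits $w$ with conditional probability at most $Cd_w(t-1)/t$. Therefore
\[
\E(M_t-M_{t-1})^2\le Ct^{-2m\chi-1}\,\E d_w(t-1)^{2m-1}\le Ct^{-1-\chi},
\]
and so $\E|M_n-M_{t-1}|\le Ct^{-\chi/2}$. Put $e_t=s_t-1+\zeta$. Up to an error $O(1)$,
\[
Y_w=\sum_tI_t\big(\one\{d_t(n)=m\}-s_t\big)+\sum_t(I_t-\pi_t)e_t+\sum_tc_te_t(M_{t-1}-M_n)+M_n\sum_tc_te_t .
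\]

We bound the four sums in turn. For the first, replace each indicator by its conditional mean given the steps made so far. This produces a martingale. A step of vertex $u$ hits at most one of the counted vertices, so its conditional variance is at most $C\sum_{t<u}I_t/u$. The first sum thus has second moment $O(n^{1-\zeta})$. So does the second sum, since $\sum_t\E\pi_t=O(n^{1-\zeta})$.

The third sum has $L^1$ norm at most $C\sum_tt^{-\zeta-\chi/2}$. This is $O(n^{(1-\zeta)/2})$, because $\chi\ge1-\zeta$. Finally, $\sum_{t\le n}t^{-\zeta}((t/n)^\zeta-1+\zeta)=O(1)$, so~\eqref{eq:surv} gives $\sum_{t>\max(w,2)}c_te_t=O(w)$. This proves~\eqref{eq:Yw}.

\emph{Under $\mathcal H_1$.} Apply Lemma~\ref{lem:deg}(b) and~\eqref{eq:Yw} at time $\tau$. With high probability, some $w\le3$ satisfies
\[
d_w(\tau)\ge n^{\chi-\eta},\qquad A_w(G_\tau)\le n^{1-\zeta+\eta},\qquad|Y_w(G_\tau)|\le n^{(1-\zeta)/2+\eta}.
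\]
On~\eqref{eq:sane}, each later vertex sends all its edges to $w$ with conditional probability at least $n^{-m(1-\chi\beta)_+-O(\eta)}=n^{-\zeta b-O(\eta)}$. By~\eqref{eq:comp}, the number $I$ of such vertices is at least $\Delta n^{-\zeta b-O(\eta)}-O_P(1)$.

Each of them raises $Y_w$ by $\zeta$ on arrival. Apart from an error $O(1)$, $Y_w$ decreases only when a vertex counted by $B_w$ gains an edge, and then by one. By~\eqref{eq:Z} and~\eqref{eq:comp}, the number of such decreases is at most
\[
C(\Delta/n)\big(n^{1-\zeta+\eta}+I\big)+O_P(1).
\]
This is negligible compared with $I$, because $b\le1/2$ and $\Delta\ll n$. Since $\Delta\ge n^{(1-\zeta)/2+\zeta b+\eps}$, we get $Y_w(G_n)\ge n^{(1-\zeta)/2+\eps/2}$ with high probability, unless~\eqref{eq:sane} fails. So the test rejects with high probability. \qed

\section{Discussion and outlook}\label{sec:discussion}

We have found the late-changepoint threshold for regular sublinear rules against all polynomially bounded alternatives, and for affine rules against regular alternatives of any polynomial order. We have also shown that the rate $\sqrt n$ is attainable without knowing the rules. The lower bounds extend to localization as in~\cite{DGX}. Under the assumptions of Theorem~\ref{thm:sqrt}, if $cn\le\sigma\le\tau\le n$ and $\tau-\sigma\ll\sqrt n$, then
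\[
\TV(\QQ_{n,\tau},\QQ_{n,\sigma})\le\TV(\PP_\tau,\QQ_{\tau,\sigma})\to0.
\]

Several questions remain open. We do not treat a superlinear initial rule, under which one vertex attracts almost all edges~\cite{OS}. For an initial rule of linear growth that is not affine, Theorem~\ref{thm:blind} gives a test, but we have no matching lower bound. Theorem~\ref{thm:hub} determines the threshold only up to a factor $n^{o(1)}$. Its tests use adjacency as well as degrees, and it would be interesting to know how much is lost by using the degree sequence alone. Finally, the power in Theorem~\ref{thm:blind} is proved by compactness, for each fixed alternative. Explicit power bounds and a practical choice of trees would be needed to apply the test to data.

\end{document}
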